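# Three deviation vectors suffice: an optimal package of variational chaos indicators for invariant tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darriba *et al.* [2012] concluded from numerical experiments that the Fast Lyapunov Indicator (FLI/OFLI), the Mean Exponential Growth factor of Nearby Orbits (MEGNO) and the Generalized Alignment Index GALI$_{2N}$ together describe a general Hamiltonian system with $N$ degrees of freedom. This package follows $2N$ deviation vectors. We first prove that, for any fixed choice of initial vectors, its MEGNO and its GALI$_{2N}$ have spurious structures on every regular torus, that is, on every linearly stable, reducible Diophantine torus with twist.

We then give a package whose number of vectors does not depend on $N$. In any smooth Hamiltonian flow or symplectic mapping, almost every choice of three initial vectors gives the correct growth law, and a MEGNO tending to 2, at every point of every regular torus. Almost every choice of $3m$ vectors also gives the dimension of the torus, up to $m$. No closeness to an integrable system is assumed. The number $3m$ is optimal for $N\ge 2m$: every way of drawing $3m-1$ vectors fails with probability one in some polynomial Hamiltonian system.

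*Keywords:* Chaos Indicators – Variational Equations – Spurious Structures – Invariant Tori – Hamiltonian Systems

## 1. Introduction

A portrait of phase space made with a Chaos Indicator (CI) is useful only if its structures belong to the dynamics. Variational CIs follow deviation vectors along each orbit, so they may also show structures created by the initial deviation vectors (hereafter, i.d.v.).

Among the most used CIs are the FLI [Froeschlé *et al.*, 1997], its orthogonal variant, the OFLI [Fouchard *et al.*, 2002], the MEGNO [Cincotta & Simó, 2000] and the GALI [Skokos *et al.*, 2007]. Darriba *et al.* [2012] sought a small and efficient package of them, which they called a CIs' function (CIsF). They selected the FLI/OFLI, the MEGNO and the GALI$_{2N}$, and suggested the GALI$_k$ for the dimension of tori. They also reported spurious lines in the GALI portraits and a fragile threshold for the MEGNO.

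The dependency on the i.d.v. was pointed out by Froeschlé & Lega [2000] and studied by Barrio [2005] and Barrio *et al.* [2009]. Three approaches to it are available.

- **Random i.d.v.** These give the expected laws at any one prescribed initial condition [Skokos *et al.*, 2008; Moges *et al.*, 2020]. A portrait, however, samples a continuum of initial conditions.
- **The gradient of the Hamiltonian** (see [Barrio *et al.*, 2009]). This i.d.v. is never tangent to a torus of the flow. It is not available for mappings or within an energy surface, and it does not give the dimension of the torus.
- **The full tangent matrix.** Its invariants do not depend on any i.d.v. [Bazzani *et al.*, 2023; Panichi & Turchetti, 2025], but they need all $2N$ vectors.

We show that $3m$ fixed vectors give the same growth laws as the full tangent matrix, for its first $m$ singular values, on all regular tori at once. To our knowledge, no such guarantee with fewer than $2N$ vectors was known.

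The starting point is that spurious structures are the singularities of a linear projection of the torus. The count of dimensions is then that of the immersion theorem of Whitney [1936], and we use covering arguments as in [Sauer *et al.*, 1991]. The dynamical ingredient is a bound on the size of the set of *all* regular tori of an arbitrary system. It adapts the local uniqueness arguments of [de la Llave *et al.*, 2005; Fontich *et al.*, 2009] to tori with different frequencies. Near integrable systems, the smooth dependence of KAM tori on the frequency goes back to Pöschel [1982].

In Section 2 we recall the CIs and derive their behavior on a torus. Section 3 deals with the failures of the usual CIsF. In Section 4 we introduce the new CIsF and prove the main theorem, and in Section 5 we prove its optimality. We discuss the results in Section 6.

## 2. The CIs and the regular orbits revisited

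### 2.1. The FLI, the MEGNO and the GALI

Let $U\subset\mathbb R^{2N}$ be open and let $J=J_N=\begin{pmatrix}0&I\\-I&0\end{pmatrix}$. A *system* is either a $C^\infty$ symplectic mapping $f:U\to\mathbb R^{2N}$ or a $C^\infty$ Hamiltonian vector field $f=J\nabla H$ on $U$. We write $\Phi^t$ for its iterates or its flow. The symbol $\|\cdot\|$ is the Euclidean (Frobenius) norm, and $\sigma_1\ge\sigma_2\ge\dots$ are the singular values of a matrix, completed with zeros.

The i.d.v. $v_1,\dots,v_r$ are the columns of a matrix $V$, the same for every initial condition $x$. Put

$$W(t)=D\Phi^t(x)V=(w_1(t),\dots,w_r(t)),\qquad s_j(t)=\sigma_j(W(t)).$$

The FLI measures $\max_i\|w_i\|$, which is within a factor $\sqrt r$ of $s_1$. The GALI$_k$ is $\|w_1\wedge\dots\wedge w_k\|/\prod_{i\le k}\|w_i\|$.

Let $L(t)=\ln(\|W(t)\|/\|V\|)$, extended by $L(t)=L(\lfloor t\rfloor)$ for mappings. The MEGNO is $Y(t)=2L(t)-\frac2t\int_0^tL$ (see [Mestre *et al.*, 2011]), and its time average is

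$$\overline Y(T)=\frac2T\int_0^TL(t)\Big(1+\ln\frac tT\Big)\,dt. \tag{1}$$

For $r=1$ this is the usual indicator. We shall use three facts about Eq. (1).

- A constant term in $L$ contributes $0$, the term $\ln t$ contributes $2$, and a term $\chi t$ contributes $\chi T/2$.
- A bounded term with primitive $h$, $h(0)=0$, contributes $\frac2T\big(h(T)-\int_0^Th(t)\,dt/t\big)$.
- This last contribution is $O(\ln T/T)$ if $h$ is bounded, and $o(1)$ if $h=o(t)$.

### 2.2. Regular tori

A *regular torus* of dimension $M$, $1\le M\le N$, is a $C^\infty$ immersion $K:\mathbb T^M\to U$ with $\Phi^t(K(\theta))=K(\theta+t\alpha)$ and the following two properties.

**Floquet form with twist.** There is a $C^\infty$ matrix $P(\theta)$, whose first $M$ columns are $DK(\theta)$, such that $P^TJP=\operatorname{diag}(J_M,J_{N-M})$ and

$$D\Phi^t(K(\theta))\,P(\theta)=P(\theta+t\alpha)\begin{pmatrix}I&tA&0\\0&I&0\\0&0&R^t\end{pmatrix}. \tag{2}$$

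Here $A$ is an invertible $M\times M$ matrix and $R^t$ rotates $N-M$ planes by angles $t\beta_l$.

**Diophantine conditions.** For some $\gamma,\tau>0$,

$$|k\cdot\alpha|_*\ge\gamma|k|^{-\tau}\quad(k\ne0),\qquad |k\cdot\alpha\pm\beta_l|_*\ge\gamma(1+|k|)^{-\tau}\quad(k\in\mathbb Z^M). \tag{3}$$

The symbol $|\cdot|_*$ is the absolute value for flows and the distance to $2\pi\mathbb Z$ for mappings.

These are the stable tori of KAM theory. For $M=N$ the frame $P$ exists on every smooth Diophantine torus [de la Llave *et al.*, 2005], so that only the twist $\det A\neq0$ is an assumption. For $M<N$ they are the usual elliptic tori (see e.g. [Caracciolo *et al.*, 2024]). For flows, $M=1$ corresponds to stable periodic orbits.

To state uniform bounds, take positive integers $\tau,B$ and set $\nu=\tau+M+1$ and $\ell=2\nu+1$. The *class* $\mathcal T(M,\tau,B)$ consists of the regular $M$-tori for which:

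- Eq. (3) holds with $\gamma=1/B$;
- $|\alpha|$, $\|A\|$, $\|A^{-1}\|$ and the $C^{2\ell+1}$ norms of $K$, $P$, $P^{-1}$ are at most $B$;
- the torus stays at distance at least $1/B$ from the complement of $U$.

There are countably many classes, and every regular torus belongs to one of them. Each class is invariant under shifts of $\theta$. Positive constants $c,C$ may depend on the system, the class and $r$.

### 2.3. The CIs on a regular torus

Split $P(\theta)^{-1}V$ into blocks $\Xi,\Gamma,Z$ as in Eq. (2). The first block row of $P^TJ=\operatorname{diag}(J_M,J_{N-M})P^{-1}$ gives

$$\Gamma(\theta)=DK(\theta)^TJV. \tag{4}$$

Thus $\Gamma^T$ is the Jacobian of the linear projection $x\mapsto (JV)^Tx$ restricted to the torus. By Eq. (2),

$$W(t)=P(\theta+t\alpha)\begin{pmatrix}\Xi+tA\Gamma\\ \Gamma\\ R^tZ\end{pmatrix}=t\,DK(\theta+t\alpha)A\Gamma+O(\|V\|). \tag{5}$$

**Lemma 1.** *Let $x=K(\theta)$ lie on a regular torus and let $V\neq0$.*

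1. *For all $j$, $\;ct\,\sigma_j(\Gamma)-C\|V\|\le s_j(t)\le Ct\,\sigma_j(\Gamma)+C\|V\|$. Hence exactly $\operatorname{rank}\Gamma$ of the $s_j$ grow linearly, and the others are bounded.*
2. *If $\|\Gamma\|\ge\delta\|V\|$, then $\overline Y(T)=2+O(\ln^2T/T)$, with a constant depending only on $\delta$ and the class.*
3. *If $\Gamma=0$, then $\|W(t)\|$ stays between two positive constants and $\overline Y(T)\to0$.*

*Proof.* The singular values of $DK\,A$ lie in $[c,C]$. Item 1 therefore follows from Eq. (5) and Weyl's inequality.

For item 2, take $\|V\|=1$. The first two blocks of Eq. (5) give $\|W(t)\|\ge c_\delta(1+t)$. The function $g(\varphi)=\ln\|DK(\varphi)A\Gamma(\theta)\|$ is smooth in $\varphi$, and

$$L(t)=\ln(1+t)+g(\theta+t\alpha)+O\big(1/(1+t)\big),$$

with $\lfloor t\rfloor$ inside $g$ for mappings. Let $\langle\cdot\rangle$ be the mean over $\mathbb T^M$. By Eq. (3) and Fourier expansion, $g-\langle g\rangle$ has a bounded primitive along the orbit. In Eq. (1), the remainder and the term $\ln(1+1/t)$ contribute $O(\ln^2T/T)$. This proves item 2.

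If $\Gamma=0$, the column of blocks in Eq. (5) has constant norm. Then $L$ is a continuous function of $(t\alpha,t\beta)$ modulo $2\pi$. It is bounded and has a time average, so $\overline Y\to0$. ∎

## 3. Dependency of the usual CIsF on the i.d.v.

We say that $v\ne0$ is *blind* at $K(\theta)$ if $DK(\theta)^TJv=0$. By Lemma 1, its MEGNO then tends to $0$ instead of $2$. By a *spurious structure* we mean a set of points of a torus at which a CI does not follow its standard asymptotic law. Bounded modulations along the torus, which the full tangent matrix also shows, are not counted.

**Theorem 1.** *Let $K$ be any regular torus, of dimension $M$.*

1. *Every $v\neq0$ is blind at some point of $K$.*
2. *For every basis $V$, $\;\mathrm{GALI}_{2N}\asymp t^{-(2N-b)}$, where $b$ is the number of columns that are blind at the initial point. So the law $t^{-2N}$ fails somewhere on $K$.*
3. *For $r=M\ge2$, the set $\{\det\Gamma=0\}$ either disconnects $\mathbb T^M$ or is all of it. On this set, some $v_i$ is blind or $\mathrm{GALI}_M=O(1/t)$.*
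4. *Let $M=N$. For almost every single vector $v$, and for every large $T$, some point of $K$ has $\overline Y(T)>2.17$.*

*Proof.* 1. The vector $DK^TJv$ is the gradient of $K(\theta)^TJv$. It vanishes where this function attains its maximum.

2. Volume is preserved, so $\mathrm{GALI}_{2N}=|\det V|/\prod_i\|w_i\|$. Apply Lemma 1 to each column.

3. The function $\det\Gamma$ is the Jacobian of a map $\mathbb T^M\to\mathbb R^M$, so its integral is zero. It thus changes sign or vanishes identically. Where it vanishes, $\|w_1\wedge\dots\wedge w_M\|=s_1\cdots s_M=O(t^{M-1})$. If no column is blind, then $\prod_i\|w_i\|\asymp t^M$.

4. Write $P^{-1}v=(\xi,\eta)$. The map $v\mapsto\eta(\theta)$ is onto for each $\theta$. By the parametric transversality theorem, all zeros of $\eta$ are nondegenerate for almost every $v$. Item 1 gives a zero $\theta_*$, and $\xi(\theta_*)\ne0$.

Put $u_0=1/40$ and $t_0=u_0T$. For large $T$, the implicit function theorem gives points $\theta_T\to\theta_*$ with $\xi+t_0A\eta=0$. At these points Eq. (5) reads

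$$t_0\,w(t)=P(\theta_T+t\alpha)\begin{pmatrix}(t_0-t)\xi\\-A^{-1}\xi\end{pmatrix}.$$

As in Lemma 1, and uniformly in $T$,

$$L(t)=\text{const}+\ln(1+|t-t_0|)+g_T(\theta_T+t\alpha)+O\big(1/(1+|t-t_0|)\big),$$

where $g_T=\ln\|DK\,\xi(\theta_T)\|$. The last two terms contribute $O(\ln T/T)$ to Eq. (1). By dominated convergence and integration by parts,

$$\overline Y(T)\to2\int_0^1\ln|u-u_0|\,(1+\ln u)\,du=2-2u_0\,\mathrm{p.v.}\!\int_0^1\frac{\ln u}{u-u_0}\,du .$$

The principal value is $\operatorname{Re}\mathrm{Li}_2(1/u_0)=\frac{\pi^2}3-\frac12\ln^2u_0-\mathrm{Li}_2(u_0)$, where $\mathrm{Li}_2$ is the dilogarithm. The limit is therefore

$$2+\tfrac1{40}\Big(\ln^240-\tfrac{2\pi^2}3+2\,\mathrm{Li}_2(\tfrac1{40})\Big)=2.176\ldots \qquad\blacksquare$$

At any finite time these failures extend to open sets of initial conditions, by continuity. Item 3 matches an anomaly reported by Darriba *et al.* [2012], who found $\mathrm{GALI}_2\propto t^{-1}$ on a quasiperiodic orbit. Item 4 shows that a MEGNO threshold between $2$ and $2.17$ reports false chaos, however long the integration.

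## 4. A CIs' function for a general Hamiltonian system

The new CIsF of order $m$ is as follows. Draw $r=3m$ Gaussian vectors once, and use them for all initial conditions. Record $s_1,\dots,s_m$ and the MEGNO of $\|W\|$. (Singular values of *normalized* deviation vectors were used by Antonopoulos & Bountis [2006].)

**Theorem 2.** *Fix a system and integers $m\ge1$ and $r\ge3m$. For Lebesgue almost every $V\in\mathbb R^{2N\times r}$, the following hold at every point of every regular torus, where $M$ is its dimension.*

1. *As $t\to\infty$, $s_j(t)\asymp t$ for $j\le\min(M,m)$, and $s_j(t)$ is bounded for $j>M$.*
2. *$\overline Y(T)=2+O(\ln^2T/T)$.*

*For such a $V$, the constants are uniform on each class. More precisely, let $V$ have independent standard Gaussian entries and put $\rho=\min(M,m)$. For each class $\mathcal T$ and $0<\delta\le1$,*

$$\operatorname{Prob}\Big\{\inf_{K\in\mathcal T,\ \theta\in\mathbb T^M}\sigma_\rho\big(DK(\theta)^TJV\big)<\delta\|V\|\Big\}\le C\,\delta^{\,r-3m+1}. \tag{6}$$

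The same $V$ serves the uncountably many tori of the system. The proof takes Sections 4.1 and 4.2.

### 4.1. The size of the set of regular tori

We first show that, within a class, nearby tori are controlled by their frequencies.

**Lemma 2.** *For each class there are $\delta_0>0$ and $C$ with the following property. If two of its tori $K,K'$, with frequencies $\alpha,\alpha'$, satisfy $\|K'-K\|_{L^2}\le\delta_0$, then for some $\theta_0$*

$$\|K'-K(\cdot+\theta_0)\|_{C^1}\le C|\alpha-\alpha'|.$$

*Proof.* Choose the shift $\theta_0$ that minimizes the $L^2$ distance, and rename the shifted torus $K$. Then $\Delta=K'-K$ satisfies

$$\langle DK^T\Delta\rangle=0,\qquad\|\Delta\|_{L^2}\le\delta_0,\qquad\|\Delta\|_{C^{2\ell+1}}\le2B. \tag{7}$$

By the Arzelà–Ascoli theorem, $\|\Delta\|_{C^{2\ell}}$ is as small as we wish if $\delta_0$ is small.

*The linear estimate.* For mappings, define

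$$\mathcal L\Delta=\Delta(\cdot+\alpha)-Df(K)\Delta,\qquad \partial u=u(\cdot+\alpha)-u,\qquad e=P(\cdot+\alpha)^{-1}\mathcal L\Delta .$$

For flows, define

$$\mathcal L\Delta=D\Delta\,\alpha-Df(K)\Delta,\qquad\partial u=Du\,\alpha,\qquad e=P^{-1}\mathcal L\Delta .$$

Write $P^{-1}\Delta=(\xi,\eta,\zeta)$. In both cases Eq. (2) gives

$$\partial\xi-A\eta=e_1,\qquad\partial\eta=e_2,\qquad\partial\zeta-\Omega\zeta=e_3,$$

where $\Omega=R^1-I$ for mappings and $\Omega=\frac{d}{dt}R^t|_{t=0}$ for flows.

By Eq. (3), all Fourier divisors of $\partial-\Omega$ have modulus at least $c(1+|k|)^{-\tau}$. The same holds for those of $\partial$ with $k\neq0$. Inverting either operator on these modes thus loses at most $\nu=\tau+M+1$ derivatives.

The second equation bounds $\eta-\langle\eta\rangle$ in $C^{\nu+1}$. The mean of the first gives $\langle\eta\rangle=-A^{-1}\langle e_1\rangle$. The first and third equations then bound $\xi-\langle\xi\rangle$ and $\zeta$ in $C^1$. As $\ell=2\nu+1$, we obtain

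$$\Delta=DK\langle\xi\rangle+\tilde\Delta,\qquad\|\tilde\Delta\|_{C^1}\le C\|\mathcal L\Delta\|_{C^\ell}.$$

By Eq. (7), $\langle DK^TDK\rangle\langle\xi\rangle=-\langle DK^T\tilde\Delta\rangle$. The bound on $P^{-1}$ gives $DK^TDK\ge cI$. Hence

$$\|\Delta\|_{C^1}\le C\|\mathcal L\Delta\|_{C^\ell}. \tag{8}$$

*The nonlinear terms.* Subtracting the invariance equations of the two tori yields

$$\mathcal L\Delta=F+Q[\Delta,\Delta],\qquad Q=\int_0^1(1-u)\,D^2f(K+u\Delta)\,du .$$

Here $F=K'(\cdot+\alpha)-K'(\cdot+\alpha')$ for mappings and $F=DK'(\alpha-\alpha')$ for flows. In both cases $\|F\|_{C^\ell}\le C|\alpha-\alpha'|$.

For small $\delta_0$ the points $K+u\Delta$ lie in a fixed compact subset of $U$, so $\|Q\|_{C^\ell}\le C$. We use the interpolation inequality $\|\Delta\|_{C^\ell}^2\le C\|\Delta\|_{C^0}\|\Delta\|_{C^{2\ell}}$ in Eq. (8) to get

$$\|\Delta\|_{C^1}\le C|\alpha-\alpha'|+C\|\Delta\|_{C^0}\|\Delta\|_{C^{2\ell}} .$$

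For small $\delta_0$ the last term is at most $\frac12\|\Delta\|_{C^1}$, and the lemma follows. ∎

**Lemma 3.** *For each class $\mathcal T$ of $M$-tori and $0<\delta\le1$, the set $\mathcal G=\{DK(\theta):K\in\mathcal T,\ \theta\in\mathbb T^M\}$ is covered by at most $C\delta^{-2M}$ balls of radius $\delta$ with centers in $\mathcal G$.*

*Proof.* The class is precompact in $L^2$. It thus splits into finitely many pieces of diameter at most $\delta_0$, and their number does not depend on $\delta$.

Cover the bounded set of frequencies by $O(\delta^{-M})$ cubes of side $\delta$. For each piece and each cube, select one torus of that piece with frequency in that cube, if there is any. On each selected torus take a grid of $O(\delta^{-M})$ angles with spacing at most $\delta$.

By Lemma 2 and the $C^2$ bound on $K$, every element of $\mathcal G$ is within $C\delta$ of one of the resulting $O(\delta^{-2M})$ matrices. Replacing $\delta$ by $\delta/C$ ends the proof. ∎

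The exponent $2M$ counts $M$ angles and $M$ frequencies. It does not involve $N$.

### 4.2. The reliability of random i.d.v.

The next estimate is standard, and we prove it for completeness.

**Lemma 4.** *Let $G$ be an $M\times r$ standard Gaussian matrix and let $1\le\rho\le\min(M,r)$. Then $\operatorname{Prob}\{\sigma_\rho(G)\le\delta\}\le C\delta^\kappa$, where $\kappa=(M-\rho+1)(r-\rho+1)$.*

*Proof.* Almost surely $G$ has full rank. Take $\rho-1$ rows that span the largest volume. By the Cauchy–Binet formula, this volume is at least $c\,\sigma_1\cdots\sigma_{\rho-1}$. Any $\rho$ rows span a volume at most $\sigma_1\cdots\sigma_\rho$. So every other row is within $C\sigma_\rho$ of the span of the chosen rows.

Now fix a set of $\rho-1$ rows and condition on them. The projections of the other $M-\rho+1$ rows on the orthogonal complement are independent standard Gaussian vectors of dimension $r-\rho+1$. They all have norm at most $C\delta$ with probability at most $C\delta^\kappa$. A sum over the finitely many sets of rows ends the proof. ∎

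*Proof of Theorem 2.* For $D\in\mathcal G$, the matrix $D^TJV$ has the law of $(D^TD)^{1/2}G$, and $D^TD\ge cI$. By Lemma 4,

$$\operatorname{Prob}\{\sigma_\rho(D^TJV)\le2\delta\}\le C\delta^\kappa .$$

Let $\mathcal E_\delta$ be the event in Eq. (6). It is open and depends only on $V/\|V\|$, so it is independent of $\|V\|$. If $\mathcal E_\delta$ occurs and $\|V\|\le1$, then some center $D$ of Lemma 3 has $\sigma_\rho(D^TJV)\le2\delta$. Therefore

$$\operatorname{Prob}(\mathcal E_\delta)\,\operatorname{Prob}\{\|V\|\le1\}\le C\delta^{\kappa-2M}.$$

If $M\le m$, then $\rho=M$ and

$$\kappa-2M=r-3M+1\ge r-3m+1 .$$

If $M>m$, then $\rho=m$ and

$$\kappa-2M=(r-3m+1)+(M-m)(r-m-1)\ge r-3m+1 .$$

This proves Eq. (6). Its exponent is positive, so the infimum is almost surely positive. There are countably many classes, so almost surely this holds for all of them together. Lemma 1 then gives items 1 and 2, with uniform constants on each class. ∎

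Theorem 2 applies to Poincaré maps written in canonical coordinates. Chains of islands of a mapping are included by applying it to the countably many iterates of $f$.

### 4.3. The chaotic orbits and the thresholds

On chaotic orbits the package behaves as the classical CIs do. Let $\mu$ be an invariant probability measure with compact support, and let $\chi_1\ge\chi_2\ge\dots$ be the Lyapunov exponents.

For $\mu$-almost every $x$, the volume spanned by almost every $k$-tuple of deviation vectors grows at the maximal rate $\chi_1+\dots+\chi_k$ [Oseledets, 1968; Benettin *et al.*, 1980]. By Fubini's theorem, almost every $V$ then satisfies, at $\mu$-almost every $x$,

$$t^{-1}\ln s_j(t)\to\chi_j\quad(j\le\min(r,2N)),\qquad\overline Y(T)/T\to\chi_1/2 .$$

Together with Theorem 2, this gives the following rule for large $t$.

- An orbit with $s_1>t^2$ is labelled chaotic. The same can be done with $\overline Y>2+\varepsilon$, for any fixed $\varepsilon>0$.
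- On a regular torus, the number of indices $j\le m$ with $s_j>\sqrt t$ equals $\min(M,m)$.

For each class there is a finite time after which the rule misclassifies *no point* of its tori. By Theorem 1, this is false for the one-vector MEGNO with $\varepsilon\le0.17$.

The OFLI serves to identify stable periodic orbits. For flows, the rule does this with $m=2$, by separating $M=1$ from $M\ge2$. For mappings $m=1$ is enough, since $s_1$ is bounded on a linearly stable periodic orbit.

### 4.4. Two vectors for tori of full dimension

If only the tori with $M=N$ are of interest, two explicit vectors suffice.

**Proposition.** *Let $V=(v,Jv)$, with $v$ any unit vector. At every point of every regular torus with $M=N$, we have $s_1\asymp t$ and $\overline Y=2+O(\ln^2T/T)$, uniformly on each class.*

*Proof.* The tangent space $E$ of the torus is Lagrangian, so $JE=E^\perp$. If $\Pi$ is the orthogonal projection on $E$, then $\|\Pi v\|^2+\|\Pi Jv\|^2=1$. Hence

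$$\|\Gamma\|^2=\|DK^TJv\|^2+\|DK^Tv\|^2\ge\sigma_N(DK)^2\ge c,$$

and Lemma 1 applies. ∎

By Theorem 1, one fixed vector is never enough.

### 4.5. The computing cost

The package of Darriba *et al.* [2012] integrates $4N^2$ variational equations. The new one integrates $6mN$, and only $6N$ for the FLI and the MEGNO. Each singular value decomposition takes $O(Nm^2)$ operations instead of $O(N^3)$. There is a saving whenever $3m<2N$; otherwise one can simply use a basis. By Eq. (6), each additional vector multiplies the bound on the probability of a poor draw by a further power of $\delta$.

## 5. Application to coupled oscillators: the number $3m$ is optimal

One might hope that a better distribution of i.d.v., for instance one made of conjugate pairs, would need fewer vectors. It does not.

**Theorem 3.** *Let $N\ge2m$ and $r\le3m-1$, and let $\pi$ be any Borel probability measure on $\mathbb R^{2N\times r}$. There is a polynomial Hamiltonian with the following property. For $\pi$-almost every $V$, the value $s_m(t)$ is bounded at some point of some regular torus of dimension $m$. The same holds for its time-one map.*

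*Proof.* *The model.* Put $I_j=(q_j^2+p_j^2)/2$ and

$$H_0=\frac12\sum_{j\le m}I_j^2+\sum_{j>m}I_j,\qquad S(q)=\frac12\sum_{j\le m}q_j^2\,q_{m+j},\qquad\Psi(q,p)=(q,\,p+\nabla S(q)).$$

The map $\Psi$ is symplectic and has a polynomial inverse. For $\Theta\in\mathrm{Sp}(2N,\mathbb R)$, let $H_\Theta=H_0\circ\Psi^{-1}\circ\Theta^{-1}$.

The Hamiltonian $H_0$ has the invariant tori $I_j=\alpha_j>0$ for $j\le m$, with $I_j=0$ for $j>m$. In action–angle variables they satisfy Eq. (2), with frequency $\alpha$, $A=I$ and $\beta_l=1$. By the Borel–Cantelli lemma, almost every $\alpha$ satisfies Eq. (3), both for the flow and for the time-one map. The images of these tori under $\Theta\Psi$ are regular tori of $H_\Theta$.

*The tangent directions.* On these tori, $\Psi$ only replaces $p_{m+j}=0$ by $p_{m+j}=q_j^2/2$. The tangent vector along the $j$-th angle thus has the three components

$$(\delta q_j,\delta p_j,\delta p_{m+j})=(p_j,\,-q_j,\,q_jp_j),$$

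and its other components vanish. Let $X\cong\mathbb R^{3m}$ be the subspace spanned by these coordinates for $j\le m$.

Take $u=(a_j,b_j,d_j)_{j\le m}\in X$ with no zero entry. At the point $q_j=d_j/a_j$, $p_j=-d_j/b_j$, the $j$-th tangent vector equals $-\frac{d_j}{a_jb_j}(a_j,b_j,d_j)$. So $u$ is tangent there to the torus with frequencies

$$\alpha_j(u)=\tfrac12\,d_j^2\,(a_j^{-2}+b_j^{-2}).$$

Call the line $[u]$ *good* if $u$ has no zero entry and $\alpha(u)$ satisfies Eq. (3) in both senses. Since $\partial\alpha_j/\partial d_j\neq0$, the map $u\mapsto\alpha(u)$ is a submersion. Hence almost every line of the projective space $\mathbb P(X)$ is good.

*A fixed $V$.* Choose a subspace $F\subset\mathbb R^{2N}$ of codimension exactly $3m-1$ such that $y^TJV=0$ for all $y\in F$. Put

$$\mathcal Z=\{(\Theta,[u])\in\mathrm{Sp}(2N,\mathbb R)\times\mathbb P(X):\ \Theta u\in F\}.$$

The symplectic group acts transitively on lines. So $\Theta\mapsto[\Theta u]$ is a submersion for each $[u]$. It follows that $\mathcal Z$ is a submanifold of codimension $3m-1=\dim\mathbb P(X)$, and that its projection to $\mathbb P(X)$ is a submersion.

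The pairs whose line is not good thus form a null subset of $\mathcal Z$. Since $\dim\mathcal Z=\dim\mathrm{Sp}(2N,\mathbb R)$, their projection to the group is also null. On the other hand, $\Theta X\cap F\ne\{0\}$ for every $\Theta$, because $\dim X=3m$.

For almost every $\Theta$ there is therefore a good line with $(\Theta u)^TJV=0$. The vector $\Theta u$ is tangent to a regular $m$-torus of $H_\Theta$ at some point. By Eq. (4), $\operatorname{rank}\Gamma\le m-1$ at that point, and $s_m$ is bounded by Lemma 1.

*A random $V$.* The good lines form a countable union of compact sets. So do the pairs $(V,\Theta)$ for which some good line satisfies $(\Theta u)^TJV=0$, and this set of pairs is therefore measurable. By Fubini's theorem, almost every $\Theta$ has the required property for $\pi$-almost every $V$. ∎

## 6. Discussion

We have determined the smallest number of fixed i.d.v., possibly drawn at random, that gives the correct asymptotic laws at every point of the regular tori of an arbitrary system.

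| Task | Vectors that suffice | With fewer vectors |
|---|---|---|
| FLI and MEGNO on tori with $M=N$ | 2, any pair $(v,Jv)$ | failure on every torus |
| FLI and MEGNO on tori of all dimensions | 3, almost any | almost sure failure in some system ($N\ge2$) |
| Dimension of the torus, up to $m$ | $3m$, almost any | almost sure failure in some system ($N\ge2m$) |

The resulting CIsF covers the tasks for which Darriba *et al.* [2012] combined several indicators: separating chaos from order, estimating Lyapunov exponents, identifying periodic orbits and finding the dimension of tori. Its number of vectors does not grow with $N$. It also removes the spurious structures that the one-vector MEGNO and the GALI$_{2N}$ have on every regular torus.

The results have some limits. The constants depend on the system, including $N$, and on the class of tori, so no single integration time serves all tori. On chaotic orbits the guarantee holds only almost everywhere. Nothing is claimed for Liouville, twistless or unstable tori. The lower bounds concern i.d.v. that are the same at all initial conditions, and do not apply to adapted choices such as $\nabla H$. Finally, the costs in Section 4.5 are operation counts. We report no numerical experiments, and we do not revisit the comparison of integrators made by Darriba *et al.* [2012].
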